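\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\zz}{\mathbb Z}
\newcommand{\nn}{\mathbb N}
\newcommand{\cs}{\mathcal S}
\newcommand{\vz}{\varphi}
\newcommand{\ls}{\lesssim}
\newcommand{\one}{\mathbf 1}
\newcommand{\lv}{{L^\vz(\rn)}}
\newcommand{\hv}{{H^\vz(\rn)}}
\newcommand{\dt}{\,\frac{dt}{t}}
\newcommand{\wphi}{\widetilde\phi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large An Elementary Proof of the Real-Variable
Characterizations of Musielak-Orlicz Hardy Spaces
\footnotetext{2020 {\it Mathematics Subject Classification}.
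Primary 42B25; Secondary 42B30, 42B35.
\endgraf {\it Key words and phrases}. Musielak-Orlicz Hardy space,
maximal function, Littlewood-Paley function, change of aperture,
good-$\lambda$ inequality.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13.8cm}
{\small {\bf Abstract}\quad
Let $\vz$ be a growth function of uniformly lower type $p$ which satisfies
the Muckenhoupt $A_q$ condition uniformly. Liang, Huang and Yang
characterized the Musielak-Orlicz Hardy space $\hv$ by the vertical and
nontangential maximal functions, the $g$-function, and the
$g_\lambda^*$-function with $\lambda>2q/p$. We give a short proof of all
these characterizations, and of the one by the Lusin area function, starting
from the definition of $\hv$. It uses Plancherel's theorem, the scalar maximal
theorem and basic properties of $A_q$ weights. It needs no atomic or molecular
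decomposition, no vector-valued maximal inequality, no extrapolation and no
earlier result on Hardy spaces.}
\end{minipage}
\end{center}

\section{Introduction}\label{s1}

The description of Hardy spaces by maximal functions and square functions is
central to the theory of Fefferman and Stein \cite{fs72} and to its weighted
version \cite{st89}. Ky \cite{ky} brought weighted Hardy spaces and
Orlicz-Hardy spaces into a single scale $\hv$, defined by requiring the grand
maximal function to lie in a Musielak-Orlicz space $\lv$. This scale contains
the space $H^{\log}(\rn)$, which arises when functions in $H^1(\rn)$ and
$\mathrm{BMO}(\rn)$ are multiplied \cite{bgk}. A systematic account is given
in \cite{ylk}.

The main result of Liang, Huang and Yang
\cite[Theorems 3.7, 4.4 and 4.8]{lhy} is that
\begin{equation}\label{main}
\|f\|_{H^\vz}\sim\|\psi^+(f)\|_{L^\vz}\sim\|\psi^*_\triangledown(f)\|_{L^\vz}
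\sim\|g(f)\|_{L^\vz}\sim\|g_\lambda^*(f)\|_{L^\vz},\qquad\lambda>2q/p,
\end{equation}
where, for the last two quantities, $f$ is required to vanish weakly at
infinity. Their proof rests on the atomic theory of \cite{ky}, the area
function characterization of Hou, Yang and Yang \cite{hyy}, several estimates
of Rychkov \cite{r01}, a discrete Calder\'on reproducing formula, and a
Musielak-Orlicz version of the Fefferman-Stein vector-valued inequality.

Later treatments of such characterizations, for ball quasi-Banach function
spaces \cite{shyy,cwyz}, handle the $g$-function with Peetre maximal functions.
They still use a vector-valued maximal inequality, the atomic decomposition of
tent spaces and a molecular characterization. Another route is extrapolation,
used for example on the disc by Abakumov, Doubtsov and Rutsky \cite{adr}.
It takes the weighted Hardy space theory of \cite{st89} as its input.

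In this paper we prove \eqref{main} in full without these tools. Two
arguments account for the saving.

The first is to replace $|f*\phi_t(y)|$ by its minimum over the small ball
$B(y,ct)$. The area function of these minima, with aperture $c$, is
\emph{pointwise} at most a multiple of $g(f)$, and the mean value theorem shows
that the replacement loses nothing essential. Thus the $g$-function
characterization reduces to a change of aperture, which is needed for
$g_\lambda^*$ in any case. The same lemma gives the maximal function
characterizations.

The second is a local $L^2$ estimate for $g(f)$ on a set $E$ where the grand
maximal function is bounded. At scale $t$ we cut $f$ off to a neighborhood of
$E$ of width about $t$ and apply Plancherel's theorem. The resulting energies
telescope, and the errors are supported in layers around $E$ with bounded
overlap. This estimate and a converse one feed into a single
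good-$\lambda$ inequality, which takes the place of both the atomic and the
molecular theory.

Much of the technique is classical. The maximal function in Section \ref{s3} is
a variant of those of Peetre \cite{p75} and Str\"omberg and Torchinsky
\cite{st89}, and its finiteness is obtained by the device used in
\cite{st89,r01}. Comparing suprema with local infima through a gradient bound
is an idea found in \cite{fs72} and in Frazier and Jawerth \cite{fj90}.
Pointwise bounds of the type \eqref{point} go back to Uchiyama \cite{u86}.
The change of aperture is the argument of Aguilera and Segovia \cite{as77};
see also \cite[Lemma 4.6]{lhy} and \cite[Proposition 3.2]{mp}.
Good-$\lambda$ inequalities between area and maximal functions of harmonic
functions are due to Burkholder and Gundy \cite{bg72} and, with weights, to
Gundy and Wheeden \cite{gw74}. Our telescoping sum plays the role that Green's
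formula has there, and Merryfield \cite{m85} used smooth cutoffs for a similar
purpose. The sparse bounds by grand maximal functions of Conde-Alonso, Lorist
and Rey and of Di Plinio (see \cite{dp} and its references) are close in spirit
to Proposition \ref{p-g}. The contribution here is the use of the two arguments
above to obtain a short and complete proof.

Section \ref{s2} contains the definitions and three inequalities for general
measurable functions. The maximal function characterizations are proved in
Section \ref{s3} (Theorem \ref{t-max}), and the Littlewood-Paley
characterizations in Section \ref{s4} (Theorem \ref{t-lp}).

We end with some notation. We write $A\ls B$ if $A\le CB$, where $C$ may depend
on $n$, $\vz$ and the fixed kernels and exponents, but not on $f$. The relation
$A\sim B$ means $A\ls B\ls A$. Balls $B(x,t)$ are open,
$\nn:=\{1,2,\dots\}$, $2^\zz:=\{2^k:k\in\zz\}$,
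$\gamma_t:=t^{-n}\gamma(\cdot/t)$ and
$\widehat\gamma(\xi):=\int\gamma(x)e^{-2\pi ix\cdot\xi}\,dx$.
The uncentered Hardy-Littlewood maximal operator is denoted by $M$, and
$M_ru:=[M(|u|^r)]^{1/r}$. For a weight $w$ we put $w(E):=\int_Ew$.

\section{Preliminaries}\label{s2}

\subsection{Growth functions}

\begin{defn}
A function $\vz:\rn\times[0,\infty)\to[0,\infty)$ is a \emph{growth function}
if it has the following properties.
\begin{enumerate}
\item[(i)] Each $\vz(\cdot,\tau)$ is measurable. Each $\vz(x,\cdot)$ is
nondecreasing, vanishes exactly at $0$, and tends to $\infty$.
\item[(ii)] It has uniformly lower type $p$ for some $p\in(0,1]$ and uniformly
upper type $1$: for all $x$ and $\tau$,
\[
\vz(x,s\tau)\le Cs^p\vz(x,\tau)\quad(0\le s\le1),\qquad
\vz(x,s\tau)\le Cs\,\vz(x,\tau)\quad(s\ge1).
\]
\item[(iii)] For some $q\in[1,\infty)$, the weights $w_\tau:=\vz(\cdot,\tau)$,
$\tau>0$, belong to the Muckenhoupt class $A_q(\rn)$ with uniformly bounded
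constants. This is written $\vz\in\mathbb A_q(\rn)$.
\end{enumerate}
The supremum of such $p$ is denoted by $i(\vz)$, and the infimum of such $q$
by $q(\vz)$.
\end{defn}

From now on $\vz$ is a growth function and $p,q$ are any exponents as in
(ii) and (iii). We use two standard facts about a weight $w\in A_q(\rn)$;
see \cite[Chapter IV]{gr85}. There are $C,\delta>0$, depending only on $n$, $q$
and a bound for the $A_q$ constant of $w$, such that
\begin{gather}
w(\{Mu>\sigma\})\le C\sigma^{-q}\int_\rn|u|^qw,\label{w1}\\
C^{-1}\Big(\frac{|E|}{|B|}\Big)^q\le\frac{w(E)}{w(B)}
\le C\Big(\frac{|E|}{|B|}\Big)^\delta\label{w2}
\end{gather}
for all measurable $u$, all $\sigma>0$, and all measurable subsets $E$ of a
ball or cube $B$. In particular, $w(B)\to\infty$ along any increasing sequence
of cubes with $|B|\to\infty$.

With the convention $\vz(x,\infty):=\infty$, let
\[
\rho(u):=\int_\rn\vz(x,|u(x)|)\,dx,\qquad
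\|u\|_{L^\vz}:=\inf\{\sigma>0:\rho(u/\sigma)\le1\}.
\]
The space $\lv$ consists of the measurable $u$ with $\rho(u)<\infty$.
By the lower type property, if $\rho(u/\sigma)\ls\rho(v/\sigma)$ for all
$\sigma>0$, then $\|u\|_{L^\vz}\ls\|v\|_{L^\vz}$. All our operators are
homogeneous in $f$, so it suffices to prove inequalities for $\rho$.

Summing geometric series with the help of (ii) gives, for $v\in[0,\infty]$,
\[
\vz(x,v)\sim\sum_{\tau\in2^\zz,\ \tau<v}w_\tau(x)
\sim\sum_{\tau\in2^\zz}\min\{1,v/\tau\}^2w_\tau(x).
\]
(Replacing $\vz$ by the middle expression removes any question of joint
measurability.) Hence, for $u\ge0$,
\begin{equation}\label{layer}
\rho(u)\sim\sum_{\tau\in2^\zz}w_\tau(\{u>\tau\})
\sim\sum_{\tau\in2^\zz}\tau^{-2}\int_\rn\min\{u,\tau\}^2w_\tau.
\end{equation}
For nonnegative $u_k$ we also have
\begin{equation}\label{sub}
\rho\Big(\lim_ku_k\Big)\ls\sup_k\rho(u_k)\ \text{ if $u_k$ increases},
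\qquad \rho\Big(\sum_ku_k\Big)\ls\sum_k\rho(u_k).
\end{equation}
The first inequality follows from \eqref{layer}. It reduces the second to a
finite sum $u=\sum u_k$, for which we add up the upper type inequalities
$(u_k/u)\vz(x,u)\le C\vz(x,u_k)$.

\subsection{Three inequalities in $\lv$}

The first lemma is the scalar maximal theorem
(compare \cite[Corollary 2.8]{lhy}).

\begin{lem}\label{l-max}
If $0<r<p/q$, then $\rho(M_ru)\ls\rho(u)$ for all measurable $u\ge0$.
\end{lem}

\begin{proof}
Since $M(u^r)\le M(u^r\one_{\{u>\tau/2\}})+(\tau/2)^r$, the bound \eqref{w1}
and the type properties give
\[
w_\tau(\{M_ru>\tau\})\ls\int_{\{u>\tau/2\}}\Big(\frac u\tau\Big)^{rq}w_\tau
\ls\int_{\{u>\tau/2\}}\Big(\frac\tau{u(x)}\Big)^{p-rq}\vz(x,u(x))\,dx.
\]
Here we may assume that $u$ is finite almost everywhere. Sum over
$\tau\in2^\zz$ and use \eqref{layer}.
\end{proof}

For a measurable function $H$ on $\rn\times(0,\infty)$ and
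$\alpha,\lambda>0$, let
\begin{align*}
A_\alpha H(x)&:=\bigg[\int_0^\infty\!\!\int_{B(x,\alpha t)}
|H(y,t)|^2\,\frac{dy\,dt}{t^{n+1}}\bigg]^{1/2},\\
G_\lambda H(x)&:=\bigg[\int_0^\infty\!\!\int_\rn
\Big(\frac t{t+|x-y|}\Big)^{\lambda n}
|H(y,t)|^2\,\frac{dy\,dt}{t^{n+1}}\bigg]^{1/2}.
\end{align*}

\begin{lem}\label{l-ap}
If $\lambda>2q/p$ and $\beta>0$, then
$\rho(G_\lambda H)\le C_\beta\,\rho(A_\beta H)$, with $C_\beta$ independent
of $H$.
\end{lem}

\begin{proof}
Fix an integer $k\ge0$ and $\tau\in2^\zz$. Put $\alpha:=2^k\beta$,
$w:=w_\tau$,
\[
\Omega:=\{A_\beta H>\tau\},\qquad\Omega^*:=\{M\one_\Omega>2^{-kn-1}\}.
\]
By \eqref{w1}, $w(\Omega^*)\ls2^{knq}w(\Omega)$. If $B(y,\alpha t)$ is not
contained in $\Omega^*$, then $\Omega$ covers at most half of $B(y,\beta t)$.
So \eqref{w2} gives, for every $(y,t)$,
\[
w(B(y,\alpha t)\setminus\Omega^*)\ls2^{knq}w(B(y,\beta t)\setminus\Omega).
\]
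Integrating against $|H(y,t)|^2t^{-n-1}\,dy\,dt$, we get
$\int_{\rn\setminus\Omega^*}(A_\alpha H)^2w
\ls2^{knq}\int_{\rn\setminus\Omega}(A_\beta H)^2w$. Together with the bound for
$w(\Omega^*)$, this yields
\[
\int_\rn\min\{A_\alpha H,\tau\}^2w\ls2^{knq}\int_\rn\min\{A_\beta H,\tau\}^2w.
\]
Thus $\rho(A_{2^k\beta}H)\ls2^{knq}\rho(A_\beta H)$ by \eqref{layer}. Finally,
$G_\lambda H\le C_\beta\sum_{k\ge0}2^{-k\lambda n/2}A_{2^k\beta}H$, so
\eqref{sub} and the lower type property give
\[
\rho(G_\lambda H)\le C_\beta\sum_{k\ge0}2^{-kn(\lambda p/2-q)}\rho(A_\beta H).
\]
The series converges because $\lambda>2q/p$.
\end{proof}

The third lemma is a form of the usual good-$\lambda$ argument.

\begin{lem}\label{l-good}
Let $U:\rn\to[0,\infty)$ be continuous with $\rho(U)<\infty$, and let $V\ge0$
be measurable. Suppose that, for every cube $Q$ and every nonempty compact
$E\subset Q$,
\begin{equation}\label{local}
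\int_E\Big[U(x)-\inf_QU\Big]^2dx\le K|Q|\sup_EV^2.
\end{equation}
Then $\rho(U)\le C\rho(V)$, where $C$ depends only on $n$, $\vz$ and $K$.
\end{lem}

\begin{proof}
Let $\tau\in2^\zz$ and $\varepsilon\in(0,1)$. The open set $\{U>\tau\}$ has
finite $w_\tau$-measure, so it is the disjoint union of the maximal dyadic cubes
$I$ contained in it. The parent $Q$ of such a cube satisfies $\inf_QU\le\tau$.
Applying \eqref{local} to the compact subsets of
$I\cap\{U>2\tau,\ V\le\varepsilon\tau\}$, we see that this set has measure at
most $2^nK\varepsilon^2|I|$. By \eqref{w2} and summation over $I$,
\[
w_\tau(\{U>2\tau\})\le C\varepsilon^{2\delta}w_\tau(\{U>\tau\})
+w_\tau(\{V>\varepsilon\tau\}).
\]
Summing over $\tau$ gives
$\rho(U)\ls\rho(U/2)\ls\varepsilon^{2\delta}\rho(U)+\varepsilon^{-1}\rho(V)$.
For small $\varepsilon$ the first term on the right can be absorbed.
\end{proof}

\subsection{Musielak-Orlicz Hardy spaces}

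Let $m:=\lfloor n[q(\vz)/i(\vz)-1]\rfloor\ge0$ and $N:=(m+2)(n+1)$. For
$\gamma\in\cs(\rn)$, put
\[
\|\gamma\|_{\cs_m}:=\sup_{z\in\rn,\ |\beta|\le m+1}
(1+|z|)^N|\partial^\beta\gamma(z)|.
\]

\begin{defn}[\cite{ky}]
The \emph{grand maximal function} of $f\in\cs'(\rn)$ is
\[
f^*(x):=\sup\{|f*\gamma_t(y)|:\ \|\gamma\|_{\cs_m}\le1,\ t>0,\ |y-x|<t\}.
\]
The space $\hv$ consists of those $f$ with $f^*\in\lv$, and
$\|f\|_{H^\vz}:=\|f^*\|_{L^\vz}$.
\end{defn}

Translating the test function shows that, for all $x,y\in\rn$, $t>0$ and
$\gamma\in\cs(\rn)$,
\begin{equation}\label{shift}
|f*\gamma_t(y)|\le(1+|x-y|/t)^N\|\gamma\|_{\cs_m}f^*(x).
\end{equation}

\section{Maximal function characterizations of $\hv$}\label{s3}

The two lemmas of this section are used again in Section \ref{s4}, so we state
them for a general kernel. Fix $\kappa\in\cs(\rn)$, $b>1$ and $\nu>0$ such that
\begin{equation}\label{taub}
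\widehat\kappa(\xi)\ne0\quad\text{whenever}\quad\nu\le|\xi|\le b^2\nu.
\end{equation}
For $f\in\cs'(\rn)$, write $F(y,s):=f*\kappa_s(y)$. Let
\[
\Lambda_t:=\{t,\,b^{-1}t,\,b^{-2}t,\dots\},\qquad
\omega_{x,t}(y,s):=\frac s{t+|x-y|}\le1\quad(s\in\Lambda_t).
\]
For $a>0$ and a function $H$ on $\rn\times(0,\infty)$, define
\begin{align*}
P_aH(x,t)&:=\sup_{s\in\Lambda_t,\ y\in\rn}\omega_{x,t}(y,s)^a|H(y,s)|,\\
I_aH(x,t)&:=\sum_{s\in\Lambda_t}\int_\rn
\omega_{x,t}(y,s)^a|H(y,s)|\,\frac{dy}{s^n}.
\end{align*}
The triangle inequality gives
$\omega_{x,t}(y,s)\,\omega_{y,s}(z,\sigma)\le\omega_{x,t}(z,\sigma)$ for
$s\le t$, and $\omega_{z,t}\le2\omega_{x,t}$ for $|z-x|\le t$. Therefore
\begin{equation}\label{P}
|H|\le P_aH=P_a(P_aH),\qquad
P_aH(z,t)\le2^aP_aH(x,t)\ \text{ if }|z-x|\le t.
\end{equation}
Also $s^{-n}\omega_{x,t}(y,s)^a=(s/t)^{a-n}\,t^{-n}(1+|x-y|/t)^{-a}$, and so
\begin{equation}\label{I}
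I_aH(x,t)\ls Mu(x)\quad\text{if $a>n$ and $|H(\cdot,s)|\le u$ for all
$s\in\Lambda_t$.}
\end{equation}

\begin{lem}\label{l-lin}
Let $L\in\nn$ and
$[\gamma]_L:=\sup_{z\in\rn,\,|\beta|\le L}(1+|z|)^{n+L}|\partial^\beta\gamma(z)|$.
For all $x\in\rn$ and $t>0$:
\begin{enumerate}
\item[\rm(i)] $t|\nabla_xF(x,t)|\ls I_{n+L}F(x,t)$;
\item[\rm(ii)] if $\widehat\kappa$ has no zero in $\{|\xi|\le b^2\nu\}$, then
$|f*\gamma_t(x)|\ls[\gamma]_L\,I_{n+L}F(x,t)$ for all $\gamma\in\cs(\rn)$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases we must estimate $f*\gamma_t(x)$, with $\gamma=\partial_i\kappa$
in (i). Choose $\Theta\in\cs(\rn)$ with $\widehat\Theta(\xi)=1$ for
$|\xi|\le b\nu$ and $\widehat\Theta(\xi)=0$ for $|\xi|\ge b^2\nu$. By
\eqref{taub}, the formula
$\widehat\eta(\xi):=[\widehat\Theta(\xi)-\widehat\Theta(b\xi)]/\widehat\kappa(\xi)$
defines a Schwartz function $\eta$, all of whose moments vanish. We have
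$\gamma*\Theta=\zeta^0*\kappa$, where $\zeta^0:=\partial_i\Theta$ in (i) and
$\zeta^0:=\gamma*(\widehat\Theta/\widehat\kappa)^\vee$ in (ii). Put
$\zeta^k:=\gamma*\eta_{b^{-k}}$ for $k\ge1$. Then
\[
\sum_{k=0}^J\zeta^k*\kappa_{b^{-k}}=\gamma*\Theta_{b^{-J}}\longrightarrow\gamma
\quad\text{in }\cs(\rn)\text{ as }J\to\infty.
\]
For $k\ge1$, subtracting the Taylor polynomial of $\gamma$ at $y$ of degree
$L-1$ gives
\[
|\zeta^k(y)|\ls\frac{[\gamma]_L}{(1+|y|)^{n+L}}
\int_\rn|z|^L(1+|z|)^{n+L}|\eta_{b^{-k}}(z)|\,dz
\ls\frac{b^{-kL}[\gamma]_L}{(1+|y|)^{n+L}}.
\]
The final bound also holds for $k=0$, directly from the definition of
$\zeta^0$. With $s=b^{-k}t$, it says that
$|(\zeta^k)_t(x-y)|\ls[\gamma]_L\,s^{-n}\omega_{x,t}(y,s)^{n+L}$. It remains to
insert this in
$f*\gamma_t(x)=\sum_{k\ge0}\int(\zeta^k)_t(x-y)F(y,b^{-k}t)\,dy$.
\end{proof}

For $c\in(0,1]$, define the \emph{local minimum}
\[
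F_c(y,s):=\min_{|z-y|\le cs}|F(z,s)|.
\]
It is continuous in $(y,s)$ and nonincreasing in $c$.

\begin{lem}\label{l-min}
For every $a>0$ there is $c_a\in(0,1]$, independent of $f$, such that
\begin{equation}\label{min}
P_aF(x,t)\le2P_aF_{c_a}(x,t)
\end{equation}
at each point $(x,t)$ where $P_aF_c(x,t)<\infty$ for all $c\in(0,1]$.
\end{lem}

\begin{proof}
Take an integer $L>a$. By Lemma \ref{l-lin}(i) and \eqref{I} with $H=u=1$,
\[
s|\nabla_zF(z,s)|\ls P_aF(z,s)\,I_{n+L-a}1(z,s)\ls P_aF(z,s).
\]
The mean value theorem and \eqref{P} now give $|F|\le F_c+C_ac\,P_aF$, with
$C_a\ge1$ independent of $f$ and $c$. Applying $P_a$ and using \eqref{P} again,
we obtain
\[
P_aF\le P_aF_c+C_ac\,P_aF.
\]
So, with $c_a:=1/(2C_a)$, inequality \eqref{min} holds wherever $P_aF$ is finite.

It remains to check this finiteness. Since $f$ is tempered, there is $a'\ge a$,
depending on $f$, with $|F(y,s)|\le C_f(s+s^{-1})^{a'}(1+|y|)^{a'}$. Then
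$P_{a'}F$ is finite everywhere. By the first paragraph, with $c':=c_{a'}$,
\[
|F|\le P_{a'}F\le2P_{a'}F_{c'}\le2P_aF_{c'}\quad\text{everywhere}.
\]
Applying $P_a$ gives $P_aF(x,t)\le2P_aF_{c'}(x,t)$, which is finite by
assumption.
\end{proof}

For $\psi\in\cs(\rn)$, the \emph{vertical} and \emph{nontangential maximal
functions} of $f$ are
\[
\psi^+(f)(x):=\sup_{t\in2^\zz}|f*\psi_t(x)|,\qquad
\psi^*_\triangledown(f)(x):=\sup_{t>0,\ |y-x|<t}|f*\psi_t(y)|.
\]

\begin{thm}\label{t-max}
Let $\vz$ be a growth function, and let $\psi\in\cs(\rn)$ satisfy
$\int\psi\ne0$. Then, for all $f\in\cs'(\rn)$,
\[
\rho(f^*)\sim\rho(\psi^+(f))\sim\rho(\psi^*_\triangledown(f)).
\]
Consequently, the conditions $f\in\hv$, $\psi^+(f)\in\lv$ and
$\psi^*_\triangledown(f)\in\lv$ are equivalent, and
$\|f\|_{H^\vz}\sim\|\psi^+(f)\|_{L^\vz}\sim\|\psi^*_\triangledown(f)\|_{L^\vz}$.
\end{thm}

\begin{proof}
Clearly $u:=\psi^+(f)\le\psi^*_\triangledown(f)\ls f^*$. Put $a:=n+m+1$. Since
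$a>nq(\vz)/i(\vz)$, we can choose $p$, $q$ and $r$ with $n/a<r<p/q\le1$.
By Lemma \ref{l-max}, it is enough to show that
\begin{equation}\label{point}
f^*(x)\ls M_ru(x)
\end{equation}
whenever the right side is finite. Take $\kappa:=\psi$, $b:=2$, and $\nu$ so
small that $\widehat\psi$ has no zero in $\{|\xi|\le4\nu\}$.

Let $t\in2^\zz$, $s\in\Lambda_t$ and $y\in\rn$. We have $u\ge F_c(y,s)$ on the
ball $B(y,cs)$, which lies in $B(x,t+|x-y|)$. Hence
$[c\,\omega_{x,t}(y,s)]^{n/r}F_c(y,s)\le M_ru(x)$. As $a>n/r$, this gives
$P_aF_c(x,t)\le c^{-n/r}M_ru(x)$ for every $c\in(0,1]$. So
$P_aF(x,t)\ls M_ru(x)$ by Lemma \ref{l-min}. Since $ar>n$, \eqref{I} yields
\[
I_aF(x,t)\le[P_aF(x,t)]^{1-r}\,I_{ar}(|F|^r)(x,t)\ls M_ru(x).
\]

Now let $\|\gamma\|_{\cs_m}\le1$ and $|y-x|<t'$. Choose $t\in2^\zz$ with
$t\le t'<2t$. Then $f*\gamma_{t'}(y)=f*\theta_t(x)$, where
$\theta:=\gamma_{t'/t}(\cdot+(y-x)/t)$. We have $[\theta]_{m+1}\ls1$ because
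$n+m+1\le N$. Lemma \ref{l-lin}(ii) with $L=m+1$ gives
$|f*\gamma_{t'}(y)|\ls I_aF(x,t)\ls M_ru(x)$, which proves \eqref{point}.
\end{proof}

\section{The Littlewood-Paley characterizations of $\hv$}\label{s4}

Let $\phi\in\cs(\rn)$ be radial and supported in $\{|x|\le1\}$, with
\begin{equation}\label{phi}
\int_\rn\phi(x)\,dx=0,\qquad
\int_0^\infty|\widehat\phi(t\xi)|^2\dt=1\quad(\xi\ne0).
\end{equation}
The higher vanishing moments assumed in \cite{lhy} will not be needed.
In this section $F(y,t):=f*\phi_t(y)$, and the \emph{$g$-function}, the
\emph{Lusin area function} and the \emph{$g_\lambda^*$-function} of
$f\in\cs'(\rn)$ are
\[
g(f)(x):=\bigg[\int_0^\infty|F(x,t)|^2\dt\bigg]^{1/2},\qquad
S(f):=A_1F,\qquad g_\lambda^*(f):=G_\lambda F.
\]
We say that $f$ \emph{vanishes weakly at infinity} if, for every
$\gamma\in\cs(\rn)$, $f*\gamma_t\to0$ in $\cs'(\rn)$ as $t\to\infty$.

\begin{lem}\label{l-van}
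{\rm(i)} Every $f\in\hv$ vanishes weakly at infinity.

{\rm(ii)} If $f$ vanishes weakly at infinity, then
$\lim_{t\to\infty}f*\gamma_t(x)=0$ for all $\gamma\in\cs(\rn)$ and $x\in\rn$.
\end{lem}

\begin{proof}
(i) For $\gamma,\theta\in\cs(\rn)$, \eqref{shift} and dominated convergence give
\[
\limsup_{t\to\infty}|\langle f*\gamma_t,\theta\rangle|
\le\|\gamma\|_{\cs_m}\|\theta\|_{L^1}\inf_\rn f^*.
\]
The infimum is $0$ by \eqref{layer}, since $w_\tau(\rn)=\infty$ for every $\tau$.

(ii) Take $\theta\in\cs(\rn)$ with $\widehat\theta=1$ near $0$. Then
$f*\gamma_t*\theta(x)\to0$ by assumption. Moreover,
$\gamma_t-\gamma_t*\theta\to0$ in $\cs(\rn)$, because its Fourier transform is
$\widehat\gamma(t\xi)[1-\widehat\theta(\xi)]$.
\end{proof}

We use the approximate identity associated with $\phi$, as in Calder\'on
\cite{c77}. Put $\wphi(x):=\overline{\phi(-x)}$ and define $\Phi$ by
\[
\widehat\Phi(\xi):=1-\int_0^1|\widehat\phi(t\xi)|^2\dt.
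\]
This function is continuous, and $\widehat\Phi(0)=1$. For $\xi\ne0$ it equals
$\int_1^\infty|\widehat\phi(t\xi)|^2\,dt/t$, so it is nonnegative and rapidly
decreasing. It is the bounded pointwise limit, as $\varepsilon\to0$, of the
Fourier transforms of the measures
$\delta_0-\int_\varepsilon^1\phi_t*\wphi_t\,dt/t$, which are supported in
$\{|x|\le2\}$. Thus $\Phi$ is smooth and supported in $\{|x|\le2\}$,
$\int\Phi=1$, and
\begin{equation}\label{Phi}
\Phi_s-\Phi_{s'}=\int_s^{s'}\phi_t*\wphi_t\dt\qquad(0<s\le s').
\end{equation}

The next lemma is the local $L^2$ estimate described in the introduction.

\begin{lem}\label{l-en}
Let $\ell>0$, and let $E\subset\rn$ be a nonempty compact set of diameter at
most $\ell$. Then, for all $f\in\cs'(\rn)$,
\[
\int_E\int_0^\ell|F(x,t)|^2\dt\,dx\ls\ell^n\sup_E(f^*)^2.
\]
\end{lem}

\begin{proof}
By homogeneity, it suffices to obtain the bound $C\ell^n$ when $f^*\le1$ on $E$.
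Let $d(x):=\dist(x,E)$. Call a smooth function $\theta$ \emph{$t$-adapted} if it
is supported in $\{d\le5t\}$ and $|\partial^\beta\theta|\ls t^{-|\beta|}$ for
$|\beta|\le m+1$. For such $\theta$ and any fixed $\eta\in C_c^\infty(\rn)$,
\begin{equation}\label{ad1}
|(\theta f)*\eta_t(z)|\ls1\qquad(z\in\rn).
\end{equation}
Indeed, the left side vanishes unless $d(z)\ls t$, and it equals
$|f*\gamma_t(z)|$ with $\gamma(v):=\theta(z-tv)\eta(v)$. Since
$\|\gamma\|_{\cs_m}\ls1$, we can apply \eqref{shift} with $x$ a point of $E$
nearest to $z$. Now fix $\eta$ supported in $B(0,1/2)$ with $\int\eta=1$.
Integrating \eqref{ad1} gives
\begin{equation}\label{ad2}
|\langle f,\theta\rangle|=\Big|\int_\rn(\theta f)*\eta_t(z)\,dz\Big|
\ls|\{z:\dist(z,\supp\theta)<t/2\}|.
\end{equation}

Let $J\in\nn$ and $t_j:=2^{-j}\ell$. For $0\le j<J$, put
$\chi_j:=\one_{\{d<2t_j\}}*\eta_{t_j}$. This function equals $1$ on
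$\{d\le3t_j/2\}$ and is supported in $\{d\le5t_j/2\}$. Put $\chi_J:=0$ and
$f_j:=\chi_jf$. On compactly supported distributions, consider the nonnegative
Hermitian forms
\[
B_j(u,v):=\int_\rn\widehat u(\xi)\,\overline{\widehat v(\xi)}\,
\widehat\Phi(t_j\xi)\,d\xi=\big\langle u,\overline{v*\Phi_{t_j}}\big\rangle.
\]
If $x\in E$, $j<J$ and $t\le t_j$, then $F(x,t)=f_j*\phi_t(x)$. By Plancherel's
theorem and \eqref{Phi},
\[
\int_E\int_{t_{j+1}}^{t_j}|F(x,t)|^2\dt\,dx
\le\int_{t_{j+1}}^{t_j}\|f_j*\phi_t\|_{L^2}^2\dt
=B_{j+1}(f_j,f_j)-B_j(f_j,f_j).
\]
Sum over $0\le j<J$ and regroup. Since $B_0(f_0,f_0)\ge0$ and $f_J=0$, we get
\begin{align*}
\int_E\int_{t_J}^\ell|F(x,t)|^2\dt\,dx
&\le\sum_{j=1}^J\big[B_j(f_{j-1},f_{j-1})-B_j(f_j,f_j)\big]\\
&=\operatorname{Re}\sum_{j=1}^JB_j(f_{j-1}-f_j,\,f_{j-1}+f_j)
=\operatorname{Re}\sum_{j=1}^J\langle f,\theta_j\rangle,
\end{align*}
where
\[
\theta_j:=(\chi_{j-1}-\chi_j)\,\overline{(f_{j-1}+f_j)*\Phi_{t_j}}.
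\]
The functions $\chi_{j-1}\pm\chi_j$ are $t_j$-adapted. By \eqref{ad1}, with the
derivatives of $\Phi$ in place of $\eta$, so is $\theta_j$. For $j<J$ it is
supported in $\{3t_j/2\le d\le5t_j\}$. Hence \eqref{ad2} gives
\[
\sum_{j=1}^J|\langle f,\theta_j\rangle|
\ls\sum_{j=1}^{J-1}|\{t_j<d<6t_j\}|+|\{d<6t_J\}|
\le4|\{d<3\ell\}|\ls\ell^n.
\]
Letting $J\to\infty$ completes the proof.
\end{proof}

\begin{prop}\label{p-g}
For all $f\in\cs'(\rn)$, $\rho(g(f))\ls\rho(f^*)$.
\end{prop}

\begin{proof}
Assume that $\rho(f^*)<\infty$. For $R>1$, let
$U(x):=[\int_{1/R}^R|F(x,t)|^2\,dt/t]^{1/2}$. This function is continuous and
$U\le C_Rf^*$, so $\rho(U)<\infty$.

Let $Q$ be a cube of diameter $\ell$, and let $x,x'\in Q$. For $t>\ell$,
\eqref{shift} applied to the derivatives of $\phi$ gives
$|F(x,t)-F(x',t)|\ls(\ell/t)f^*(x)$. By the triangle inequality in $L^2(dt/t)$,
\[
U(x)\le U(x')+Cf^*(x)+\bigg[\int_0^\ell|F(x,t)|^2\dt\bigg]^{1/2}.
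\]
Take the infimum over $x'$. Lemma \ref{l-en} then gives \eqref{local} with
$V=f^*$ and $K$ independent of $R$. Apply Lemma \ref{l-good}, and let
$R\to\infty$ using \eqref{sub}.
\end{proof}

\begin{prop}\label{p-S}
If $\lambda>2q/p$, then, for all $f\in\cs'(\rn)$,
\[
\rho(g_\lambda^*(f))\ls\rho(S(f))\ls\rho(g(f)).
\]
\end{prop}

\begin{proof}
The first inequality is Lemma \ref{l-ap}. For the second, assume that
$\rho(g(f))<\infty$. Since $\widehat\phi$ is radial, continuous and not
identically zero, $\kappa:=\phi$ satisfies \eqref{taub} for some $b$ and $\nu$.

If $|x-y|<cs$, then $F_c(y,s)\le|F(x,s)|$. Hence $A_cF_c\ls g(f)$ pointwise, and
Lemma \ref{l-ap} gives
\begin{equation}\label{Gc}
\rho(G_\lambda F_c)\le C_c\,\rho(g(f))<\infty\qquad(0<c\le1).
\end{equation}

Let $a:=\lambda n$. For $s\in\Lambda_t$ and $z\in B(y,cs/2)$, we have
$F_c(y,s)\le F_{c/2}(z,s)$ and
\[
\omega_{x,t}(y,s)^2\le4\,\omega_{x,t}(z,s)^2
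\le4\,\frac st\cdot\frac s{s+|x-z|}.
\]
Averaging over $z$, and bounding the supremum over $s$ by a sum, we obtain
\[
[P_aF_c(x,t)]^2\le C_c\sum_{s\in\Lambda_t}\Big(\frac st\Big)^a
\int_\rn\Big(\frac s{s+|x-z|}\Big)^{\lambda n}F_{c/2}(z,s)^2\,\frac{dz}{s^n}.
\]
Write $s=b^{-k}t$ and integrate each term against $dt/t$. As
$\sum_kb^{-ka}<\infty$,
\begin{equation}\label{Pc}
\int_0^\infty[P_aF_c(x,t)]^2\dt\le C_c\,[G_\lambda F_{c/2}(x)]^2.
\end{equation}

By \eqref{Gc} and \eqref{Pc}, for almost every $(x,t)$ the quantity
$P_aF_c(x,t)$ is finite for $c=1,\frac12,\frac13,\dots$, and hence for all
$c\in(0,1]$. At such points, \eqref{P} and Lemma \ref{l-min} give
\[
\sup_{|y-x|<t}|F(y,t)|\le2^aP_aF(x,t)\le2^{a+1}P_aF_{c_a}(x,t).
\]
So \eqref{Pc} yields $S(f)\ls G_\lambda F_{c_a/2}$ almost everywhere. Since
$c_a$ does not depend on $f$, the result follows from \eqref{Gc}.
\end{proof}

The remaining estimate uses Lemma \ref{l-good} once more. Its local part
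combines a Cotlar-type inequality with a familiar estimate on sawtooth regions
(compare \cite{cms}).

\begin{prop}\label{p-conv}
If $f\in\cs'(\rn)$ vanishes weakly at infinity, then $\rho(f^*)\ls\rho(A_3F)$.
\end{prop}

\begin{proof}
Put $V:=A_3F$ and assume that $\rho(V)<\infty$. Let
$H(\cdot,t):=F(\cdot,t)*\wphi_t$. For $R>1$, consider the continuous function
\[
U(x):=\max_{1/R\le s\le s'\le R}|f*\Phi_s(x)-f*\Phi_{s'}(x)|
=\max_{1/R\le s\le s'\le R}\bigg|\int_s^{s'}H(x,t)\dt\bigg|;
\]
the two expressions agree by \eqref{Phi}. As $R\to\infty$, $U$ increases to a
limit which is at least $\Phi^+(f)$, by Lemma \ref{l-van}(ii). In view of
\eqref{sub} and Theorem \ref{t-max}, it suffices to verify the hypotheses of
Lemma \ref{l-good} with $K$ independent of $R$.

For $|z-x|\le t$, the Cauchy-Schwarz inequality gives
\[
|H(z,t)|+t|\nabla_zH(z,t)|\ls
h(x,t):=\bigg[t^{-n}\int_{B(x,3t)}|F(y,t)|^2\,dy\bigg]^{1/2},
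\]
and $\int_0^\infty h(x,t)^2\,dt/t=V(x)^2$. In particular $U\le C_RV$, so
$\rho(U)<\infty$. Let $Q$ be a cube of diameter $\ell$. For $x,x'\in Q$,
\[
\int_\ell^\infty|H(x,t)-H(x',t)|\dt
\ls\int_\ell^\infty\frac\ell t\,h(x,t)\dt\ls V(x).
\]
Let $E\subset Q$ be nonempty and compact. Define $D(y,t):=F(y,t)$ if
$1/R\le t\le\ell$ and $\dist(y,E)<t$, and $D(y,t):=0$ otherwise. Put
\[
D^t:=D(\cdot,t),\qquad T^s:=\int_s^\infty D^t*\wphi_t\dt\quad(s\ge0).
\]
For $x\in E$ and $1/R\le t\le\ell$, we have $H(x,t)=D^t*\wphi_t(x)$. Splitting
the integrals that define $U$ at $t=\ell$, we therefore find that
\begin{equation}\label{split}
U(x)-\inf_QU\ls V(x)+\sup_{s>0}|T^s(x)|\qquad(x\in E).
\end{equation}

To estimate the last term, write
\[
T^s-T^0*\Phi_s=\int_s^\infty D^t*(\wphi_t-\wphi_t*\Phi_s)\dt
-\int_0^sD^t*(\wphi_t*\Phi_s)\dt.
\]
Each kernel in parentheses is supported in $\{|x|\le3\max\{s,t\}\}$. Since
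$\int\Phi=1$ and $\int\wphi=0$, the mean value theorem bounds it by
$C\min\{s/t,t/s\}\max\{s,t\}^{-n}$. Thus
\[
|T^s|\ls MT^0+\int_0^\infty\min\Big\{\frac st,\frac ts\Big\}MD^t\dt
\ls MT^0+\bigg[\int_0^\infty(MD^t)^2\dt\bigg]^{1/2}.
\]
Plancherel's theorem, the Cauchy-Schwarz inequality and \eqref{phi} give
$\|T^0\|_{L^2}^2\le\int_0^\infty\|D^t\|_{L^2}^2\,dt/t$. As $M$ is bounded on
$L^2(\rn)$, it follows from this and Fubini's theorem that
\[
\int_\rn\sup_{s>0}|T^s(x)|^2\,dx\ls\int_0^\infty\|D^t\|_{L^2}^2\dt
\sim\int_\rn[A_1D(z)]^2\,dz.
\]

Finally, let $x_z$ be a point of $E$ nearest to $z$. If $D(y,t)\ne0$ and
$|y-z|<t$, then $|z-x_z|<2t\le2\ell$ and $|y-x_z|<3t$. Hence
$A_1D(z)\le V(x_z)$, and $A_1D(z)=0$ unless $\dist(z,E)<2\ell$. The last
integral is therefore at most $C|Q|\sup_EV^2$. With \eqref{split}, this proves
\eqref{local}.
\end{proof}

\begin{thm}\label{t-lp}
Let $\vz\in\mathbb A_q(\rn)$, with $q\in[1,\infty)$, be a growth function of
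uniformly lower type $p\in(0,1]$, and let $\lambda>2q/p$. Let $\mathcal G$ be
any one of $g$, $S$ and $g_\lambda^*$. A tempered distribution $f$ belongs to
$\hv$ if and only if it vanishes weakly at infinity and $\mathcal G(f)\in\lv$.
In that case,
\[
\|f\|_{H^\vz}\sim\|g(f)\|_{L^\vz}\sim\|S(f)\|_{L^\vz}
\sim\|g_\lambda^*(f)\|_{L^\vz},
\]
with constants independent of $f$.
\end{thm}

\begin{proof}
By Lemma \ref{l-van}(i), we may assume that $f$ vanishes weakly at infinity.
Since $A_3F\le4^{\lambda n/2}g_\lambda^*(f)$, Propositions \ref{p-conv},
\ref{p-S} and \ref{p-g} give
\[
\rho(f^*)\ls\rho(g_\lambda^*(f))\ls\rho(S(f))\ls\rho(g(f))\ls\rho(f^*).
\]
So these quantities are finite together. Applying the same chain to $f/\sigma$,
for $\sigma>0$, gives the equivalence of the quasi-norms.
\end{proof}

\end{document}
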